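\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\cA{{\mathcal A}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\cS{{\mathcal S}}
\def\cW{{\mathcal W}}
\def\cX{{\mathcal X}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Leb}{Leb}

\title{On the values of the partial rigidity rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37A05; Secondary: 37B10, 37B52}
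\keywords{partial rigidity, substitutions, Pisot numbers, joinings}

\begin{document}

\begin{abstract}
We prove that the partial rigidity rates of primitive constant length substitution subshifts are exactly the rational numbers in $(0,1]$. For a larger class, which also contains the irreducible Pisot substitutions, we express the rate in terms of complete words and show that it belongs to the field generated by the Perron--Frobenius eigenvalue. In this class the rate equals $1$ only when the spectrum is discrete. The proofs rest on a description of the weak limits of the powers of the shift. We also show that every number in $(0,1)$ is the rate of a weakly mixing $\cS$-adic subshift of finite alphabet rank, and of a Toeplitz subshift.
\end{abstract}

\maketitle

\section{Introduction}

Given a measure preserving system $(X,\cX,\mu,T)$ and an increasing sequence of positive integers $\mathbf n=(n_i)$, let $\delta_\mu(\mathbf n)$ be the largest $\gamma\geq0$ such that
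\[
\liminf_{i\to\infty}\mu(A\cap T^{-n_i}A)\geq\gamma\mu(A)\qquad\text{for all }A\in\cX .
\]
The \emph{partial rigidity rate} of the system is $\delta_\mu=\sup_{\mathbf n}\delta_\mu(\mathbf n)$. This isomorphism invariant is positive for partially rigid systems and equals $1$ for rigid ones. The notion goes back to Friedman \cite{Fri} and King \cite{King}. For the subshift $(X_\sigma,S)$ of a primitive substitution $\sigma$, with its unique invariant measure $\mu$, we denote the rate by $\delta_\sigma$. The argument of Dekking and Keane \cite{DK} shows that $\delta_\sigma>0$.

Donoso, Maass and Radi\'c \cite{DMR} characterized the rate by means of Kakutani--Rokhlin partitions and \emph{complete} words, that is, words of length at least $2$ that begin and end with the same letter. For constant length substitutions their characterization becomes \cite[Theorem C]{DMR}
\begin{equation}\label{eq:DMR}
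\delta_\sigma=\sup_{n\geq2}\ \sum_{w\text{ complete},\ |w|=n}\mu([w]).
\end{equation}
They evaluated this supremum for several substitutions and asked whether the rates of substitutions are dense in $[0,1]$. Radi\'c \cite{Rad26} recently proved that they are, already for constant length. In related directions, subshifts whose ergodic measures have distinct rates are built in \cite{Rad24}, rigidity of Toeplitz systems is studied in \cite{BKOR}, and a sufficient condition for a substitution not to be rigid is given in \cite{HS}.

Each sum in \eqref{eq:DMR} is rational, but the supremum need not be attained, so the formula does not tell which numbers are rates. We settle this here, and we do so for a class that goes beyond constant length.

Let $\sigma\colon\cA^*\to\cA^*$ be primitive and aperiodic, with Perron--Frobenius eigenvalue $\lambda$. Put $\ell_a=\lim_k\lambda^{-k}|\sigma^k(a)|$ and $\ell(w_1\ldots w_n)=\ell_{w_1}+\cdots+\ell_{w_n}$. We say that $\sigma$ has \emph{Pisot lengths} if $\lambda$ is a Pisot number (integers $\geq2$ included) and
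\begin{equation}\label{eq:pisot}
|\sigma^k(a)|-\ell_a\lambda^k\xrightarrow[k\to\infty]{}0\qquad\text{for all }a\in\cA .
\end{equation}
This holds for constant length, with $\ell_a=1$. It also holds for irreducible Pisot substitutions, and for the primitive substitutions that project letter to letter onto them. As recalled in Section~\ref{sec:prelim}, the system is then a $c$-to-one extension of its Kronecker factor for some integer $c\geq1$. For constant length, $c$ is Dekking's column number \cite{Dek} and is at most $|\cA|$.

\begin{thmintro}\label{thm:A}
Let $\sigma$ be a primitive aperiodic substitution with Pisot lengths.
\begin{enumerate}[label=\roman*)]
\item The partial rigidity rate is
\[
\delta_\sigma=\sup_{t>0}\sum_{\substack{w\text{ complete}\\ \ell(w_1\ldots w_{|w|-1})=t}}\ell_{w_1}\,\mu([w]).
\]
\item The rate $\delta_\sigma$ belongs to $\Q(\lambda)$. So does $\delta_\mu(\mathbf n)$, for every sequence $\mathbf n$.
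\item There is a polynomial $F$ with coefficients in $\Q(\lambda)$ such that $\delta_\sigma=\delta_\mu(\mathbf n)$, where $n_k$ is the integer nearest to $F(\lambda^k)$ for large $k$.
\item We have $\delta_\sigma\geq1/c$, with equality if and only if $\langle f\circ S^n,f\rangle\to0$ for every $f$ orthogonal to the eigenfunctions. We have $\delta_\sigma=1$ if and only if the spectrum is discrete.
\end{enumerate}
\end{thmintro}

For constant length, i) is \eqref{eq:DMR}, and the last assertion of iv) can be deduced from the work of Lema\'nczyk and Mentzen \cite{LM} and of Host and Parreau \cite{HP}. To our knowledge, ii) and iii) are new even in that case, where ii) says that the rate is rational. Our second result shows that there is no other restriction. It replaces the density theorem of \cite{Rad26} by a complete description.

\begin{thmintro}\label{thm:B}
The set of partial rigidity rates of primitive constant length substitutions is $\Q\cap(0,1]$. On an alphabet of $d\geq2$ letters every rate is at least $1/d$, and every rational number in $(1/d,1)$ occurs.
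\end{thmintro}

In \cite{DMR}, every number in $(0,1)$ is realized as the rate of a non-ergodic system. Question 7.20 of that paper asks whether this can be done with ergodic, finite rank, Toeplitz or weakly mixing systems, and the weakly mixing case is raised again in \cite{Rad26}. Earlier, Friedman \cite{Fri} had prescribed $\delta_\mu(\mathbf n)$ along one sequence, and Ageev \cite{Age} had obtained the values in $[0,1/2]$ with a Lebesgue component in the spectrum. The answer is positive for all four classes.

\begin{thmintro}\label{thm:C}
Every $\delta\in(0,1)$ is the partial rigidity rate of a minimal, uniquely ergodic and weakly mixing $\cS$-adic subshift of finite alphabet rank. It is also the rate of a uniquely ergodic Toeplitz subshift.
\end{thmintro}

To prove Theorem~\ref{thm:A} we pass to the self-similar tiling flow. We attach to each self-joining a quantity that decreases under inflation, and show that it can stay constant and nonzero only above finitely many rotations of a compact group. It follows that a time $t$ at which correlations survive, off the eigenfunctions, is up to a bounded error a sum of boundedly many terms $\tau\lambda^k$, with $\tau$ in a fixed finite set. The corresponding weak limits are finite products of limits computed by finite Markov chains (Theorem~\ref{thm:limits}). A product description of weak limits is known for Chacon's transformation \cite{JPRR}. The finiteness statement is in the spirit of \cite{HP}, and the overlaps we use are those of Solomyak \cite{Sol}.

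\textbf{Organization.} Section~\ref{sec:prelim} contains the background. Section~\ref{sec:joinings} studies self-joinings under inflation, and Section~\ref{sec:limits} describes the weak limits. Theorem~\ref{thm:A} is proved in Section~\ref{sec:rate}. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Section~\ref{sec:realize}, which uses only the statement of Theorem~\ref{thm:A}. Section~\ref{sec:questions} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Joinings and partial rigidity}

All probability spaces are standard. Let $(T_t)$ be an ergodic action of $\Z$ or $\R$ on $(X,\mu)$, and put $U_tf=f\circ T_t$. A weak limit $W$ of operators $U_{t_i}$ corresponds to a self-joining $\rho$ through $\rho(A\times B)=\langle W\one_B,\one_A\rangle$. We write $\diag(W)=\rho(\Delta)$, where $\Delta$ is the diagonal. If $(\cQ_k)$ is a refining sequence of finite partitions that separates the points of a conull set, then
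\begin{equation}\label{eq:diag}
\diag(W)=\lim_{k\to\infty}\sum_{Q\in\cQ_k}\rho(Q\times Q).
\end{equation}
The following folklore lemma is the counterpart for joinings of \cite[Theorem A]{DMR}.

\begin{lemma}\label{lem:diag}
\begin{enumerate}
\item For a $\Z$-action, $\delta_\mu(\mathbf n)$ is the infimum of $\diag(W)$ over the weak limit points $W$ of $(U_{n_i})$.
\item If $U_{t_i}\to W$ weakly and $\diag(W)>0$, then $W$ fixes every eigenfunction.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma=\diag(W)$. The marginal of $\rho|_\Delta$ is invariant and dominated by $\mu$, so it equals $\gamma\mu$. Thus $\rho(A\times A)\geq\gamma\mu(A)$. For each $A$, the lower limit of $\mu(A\cap T^{-n_i}A)$ equals $\rho(A\times A)$ for some limit point, which gives one inequality in (1). The other follows from \eqref{eq:diag}, since $\rho(Q\times Q)\geq\delta_\mu(\mathbf n)\mu(Q)$ for every limit point.

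The marginals of $\rho-\rho|_\Delta$ are $(1-\gamma)\mu$, so $\|W-\gamma I\|\leq1-\gamma$. An eigenfunction satisfies $Wf=\alpha f$ with $|\alpha|=1$. If $\gamma>0$, then $|\alpha-\gamma|\leq1-\gamma$ forces $\alpha=1$.
\end{proof}

\subsection{Substitutions and tiling flows}\label{subsec:flow}

Until the end of Section~\ref{sec:rate}, $\sigma$ is primitive, aperiodic and has Pisot lengths, and $K=\Q(\lambda)\subseteq\R$. Since $\lambda$ is a simple eigenvalue of an integer matrix, $\ell_a\in K$. Moreover $\ell(\sigma(a))=\lambda\ell_a$ and $\sum_a\ell_a\mu([a])=1$. The frequencies of the words of a given length form the normalized Perron--Frobenius eigenvector of a primitive integer matrix with leading eigenvalue $\lambda$ \cite[Chapter 5]{Que}. Hence $\mu([w])\in K$ for all $w$.

Let $\Omega=\{(x,u):x\in X_\sigma,\ 0\leq u<\ell_{x_0}\}$. We equip it with the special flow $(\phi_t)$ and its unique invariant probability measure $m=\mu\otimes\Leb$. From now on $U_tf=f\circ\phi_t$. A point $\xi=(x,u)$ is viewed as a tiling of $\R$. We put $u(\xi)=u$ and $\kappa(\xi)=(x_0,u)$, so that $\kappa$ records the tile containing the origin.

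The \emph{inflation} is the map $\omega(x,u)=\phi_{\lambda u}(\sigma(x),0)$. By Moss\'e's theorem \cite{Mos,BSTY}, each $x\in X_\sigma$ is uniquely of the form $S^j\sigma(y)$ with $y\in X_\sigma$ and $0\leq j<|\sigma(y_0)|$. So $\omega$ is a bijection. It satisfies $\omega\phi_t=\phi_{\lambda t}\omega$, and therefore preserves $m$. Note that $\kappa\circ\omega$ is a function of $\kappa$.

For $k\geq0$, the map $\kappa\circ\omega^{-k}$ records the supertile of order $k$ containing the origin. The origin lies within a given distance of an end of this supertile with probability $O(\lambda^{-k})$. So these supertiles exhaust $\R$ on an invariant conull set, to which we restrict. On it, the maps $\kappa\circ\omega^{-k}$ are increasingly fine and separate points.

Clark and Sadun \cite[Theorem 3.1]{CS} proved that two choices of tile lengths give conjugate flows if, for each letter $a$, the difference between the two lengths of $\sigma^k(a)$ tends to $0$. By \eqref{eq:pisot}, $(\phi_t)$ is thus isomorphic to the suspension of $S$ with roof $1$. In that model, $\phi_n=S^n\times\mathrm{id}$ on $X_\sigma\times[0,1)$ for $n\in\Z$. This has two consequences.
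\begin{itemize}
\item[(T1)] $\delta_\mu(\mathbf n)$ is the infimum of $\diag(W)$ over the weak limit points of $(U_{n_i})$ on $L^2(\Omega)$. Indeed, the limit joinings are those of $S^{n_i}$ multiplied by the diagonal joining of $[0,1)$, and Lemma~\ref{lem:diag}(1) applies.
\item[(T2)] If $U_{t_i}\to W$ weakly and $\diag(W)>0$, then $U_{n_i}\to W$, where $n_i$ is the integer nearest to $t_i$. Indeed, Lemma~\ref{lem:diag}(2), applied to the eigenfunction $(x,v)\mapsto\exp(2\pi\mathrm i v)$ of the suspension, gives $t_i-n_i\to0$.
\end{itemize}

Let $\Pi$ be the orthogonal projection onto the closed span of the eigenfunctions of the flow, and let $P=I-\Pi$. In the same model, $\Pi$ is the tensor product of the corresponding projection for $S$ with the identity of $L^2[0,1)$.

\subsection{A finite-to-one rotation factor}

The factor built below is classical; see \cite{Sie,BKw,BKe}. We give the construction because we need its explicit form.

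Let $\cO$ be the ring of integers of $K$. Choose $n_0\geq1$ with $n_0\ell_a\in\cO$ for all $a$, and put $\Gamma=n_0^{-1}\cO[1/\lambda]$. Let $K_-$ be the product of the completions of $K$ at the places where $\lambda$ has absolute value less than $1$, and let $\tau\mapsto\tau'$ be the embedding of $K$ in $K_-$. Since $\lambda$ is Pisot, these places are the primes dividing $\lambda$ and all archimedean places other than $K\subseteq\R$. Note that $(\lambda^k\tau)'\to0$ exponentially.

We use the following standard facts \cite{Wei}. The set $\{(\gamma,\gamma'):\gamma\in\Gamma\}$ is a discrete cocompact subgroup of $\R\times K_-$. Let $\Sigma$ be the quotient, write $[t,y]$ for the class of $(t,y)$, and put $\iota(t)=[t,0]$. Multiplication by $\lambda$ is an automorphism of $\Sigma$. The dual module of $\Sigma$ is a fractional ideal $\mathfrak a$ of $\cO[1/\lambda]$, and $\beta\in\mathfrak a$ takes the value $\exp(2\pi\mathrm i\beta t)$ at $\iota(t)$. In particular $\iota$ is injective and has dense image.

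The points of order dividing $n$ form a finite group $n^{-1}\Gamma/\Gamma$. Hence torsion points, such as $[\tau,\tau']$ for $\tau\in K$, are periodic under $\lambda$. Conversely, periodic points are torsion, because $\lambda^p-1$ divides a nonzero integer in $\cO$.

\begin{lemma}\label{lem:subgroup}
If $G$ is a closed subgroup of $\Sigma$ and $\lambda^pG=G$ for some $p\geq1$, then $G$ is finite or $G=\Sigma$.
\end{lemma}

\begin{proof}
No other conjugate of $\lambda$ has $p$-th power $\lambda^p$, so $\Q(\lambda^p)=K$. Hence $n\cO[1/\lambda]\subseteq\Z[\lambda^p,\lambda^{-p}]$ for some $n\geq1$. The annihilator of $G$ is a $\Z[\lambda^p,\lambda^{-p}]$-submodule of $\mathfrak a$. If it contains some $\beta\neq0$, it contains $n\beta\cO[1/\lambda]$, which has finite index in $\mathfrak a$.
\end{proof}

\begin{lemma}\label{lem:factor}
There is a measurable map $\tilde\pi=(u,y)\colon\Omega\to\R\times K_-$ with relatively compact image whose class $\pi\colon\Omega\to\Sigma$ satisfies
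\[
\pi\circ\phi_t=\pi+\iota(t),\qquad\pi\circ\omega=\lambda\pi .
\]
Moreover, for some integer $r$, the space $(\Omega,m)$ can be identified with $\Sigma\times\{1,\ldots,r\}$, with the product of the Haar and uniform measures, so that $\pi$ is the first coordinate.
\end{lemma}

\begin{proof}
Let $u_k=u\circ\omega^{-k}$. The number $\varrho_k=\lambda u_{k+1}-u_k$ is the $\ell$-length of a prefix of some $\sigma(a)$, so it lies in a finite subset of $\Gamma$. Put $y=-\sum_{k\geq0}(\lambda^k\varrho_k)'$. Since $\lambda^ku_k=u+\sum_{j<k}\lambda^j\varrho_j$, we have $\pi=\lim_k\iota(\lambda^ku_k)$. Both identities follow, because $u_k\circ\omega=u_{k-1}$ and $\lambda^ku_k(\phi_t\xi)=\lambda^ku_k(\xi)+t$ for large $k$. As $\iota(\R)$ is dense, $\pi$ sends $m$ to the Haar measure.

Since the lattice is discrete and $\tilde\pi$ has relatively compact image, $\kappa$ takes a bounded number of values on each fiber of $\pi$. The same bound holds for every $\kappa\circ\omega^{-k}$, and hence for the cardinality of the fibers. We conclude by ergodicity and Rokhlin's skew product theorem.
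\end{proof}

The rotation on $\Sigma$ is a factor of the Kronecker factor. So the conditional measures over the latter are uniform on $c$ points, for some $c\leq r$. This number is the same for the flow and for $S$. The joining associated with $\Pi$ is the relatively independent joining over the Kronecker factor, and it gives mass $1/c$ to $\Delta$.

\section{Self-joinings and inflation}\label{sec:joinings}

The goal of this section is the finiteness statement in Proposition~\ref{prop:finite}.

\subsection{Operators above a rotation}

For $s\in\Sigma$, let
\[
Y_s=\{(\xi,\eta)\in\Omega^2:\pi(\eta)=\pi(\xi)+s\}.
\]
We identify $Y_s$ with $\Omega\times\{1,\ldots,r\}$ through $(\xi,j)\mapsto(\xi,(\pi(\xi)+s,j))$, and give it the product $m_s$ of $m$ with the counting measure. The flow $\phi_t\times\phi_t$ preserves $m_s$, the map $\omega\times\omega$ sends $m_s$ to $m_{\lambda s}$, and the exchange of coordinates sends $m_s$ to $m_{-s}$.

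An operator $W$ on $L^2(\Omega)$ has \emph{degree} $s$ if
\[
Wf(\xi)=\sum_{\eta:\,(\xi,\eta)\in Y_s}\psi_W(\xi,\eta)f(\eta)
\]
for some \emph{kernel} $\psi_W\in L^\infty(m_s)$. Equivalently, $W$ acts on $L^2(\Sigma;\C^r)$ as the translation by $s$ followed by multiplication by a bounded matrix function. In particular $|\psi_W|\leq\|W\|$. Degrees add under composition and change sign under adjunction. If $f_j$ is the indicator of $\Sigma\times\{j\}$, then $\psi_W(\cdot,j)=Wf_j$. We put
\begin{equation}\label{eq:HS}
\|W\|_2^2=\int|\psi_W|^2\,dm_s=\sum_{j=1}^r\|Wf_j\|^2.
\end{equation}

Let $\cK_s$ be the space of operators of degree $s$ that commute with the flow, that is, whose kernels are invariant under $\phi_t\times\phi_t$. By ergodicity, an invariant subset of $Y_s$ has the same number of points above almost every $\xi$, so its measure is an integer. Thus $Y_s$ splits into at most $r$ ergodic \emph{components} of integer measure. Their indicators span the invariant kernels, and $\dim\cK_s\leq r$.

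We have $U_t\in\cK_{\iota(t)}$. We also have $P\in\cK_0$. Indeed, the characters of $\Sigma$ lift to eigenfunctions of modulus one, so $P$ commutes with multiplication by them, and hence with multiplication by $L^\infty(\Sigma)$. Being a spectral projection of the flow, $P$ commutes with every element of every $\cK_s$.

Put $Jf=f\circ\omega$ and $\Phi W=J^{-1}WJ$. Then $\psi_{\Phi W}(\omega\xi,\omega\eta)=\psi_W(\xi,\eta)$. So $\Phi$ maps $\cK_s$ onto $\cK_{\lambda s}$ and preserves $\|\cdot\|_2$. Also $\Phi U_t=U_{\lambda t}$ and $\Phi P=P$. For $W\in\cK_s$ define
\[
N(W)=\int\big|\mathbb E(\psi_W\mid\kappa\times\kappa)\big|^2\,dm_s .
\]
The number $N(\Phi^kW)$ is given by the same formula with $\kappa\circ\omega^k$ in place of $\kappa$. By the martingale convergence theorem,
\begin{equation}\label{eq:monotone}
N(\Phi W)\leq N(W)\qquad\text{and}\qquad\lim_{k\to\infty}N(\Phi^{-k}W)=\|W\|_2^2 .
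\end{equation}

\begin{definition}
An operator $W\in\cK_s$ is \emph{local} if $N(\Phi^kW)$ does not depend on $k\in\Z$.
\end{definition}

By \eqref{eq:monotone}, $W$ is local exactly when the kernel of every $\Phi^kW$ is a function of $\kappa\times\kappa$. So the local operators form a subspace of $\cK_s$, and their adjoints are local.

\begin{lemma}\label{lem:torsion}
If $s$ is torsion, every element of $\cK_s$ is local.
\end{lemma}

\begin{proof}
Take $p$ with $\lambda^ps=s$. Then $\omega^p\times\omega^p$ permutes the components of $Y_s$. So the monotone sequence $N(\Phi^kW)$ is periodic.
\end{proof}

\subsection{Overlaps and continuity}

The \emph{overlap} of $(\xi,\eta)\in Y_s$ is the triple $o=(a,b,z)$, where $a$ and $b$ are the letters at the origin in $\xi$ and $\eta$, and $z=u(\eta)-u(\xi)$ is the \emph{offset}. Let $\tilde s\in\R\times K_-$ be a lift of $s$, with real coordinate $\tilde s_\R$. There is $\gamma=\gamma(\xi,\eta)\in\Gamma$ such that
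\begin{equation}\label{eq:offset}
\tilde\pi(\eta)-\tilde\pi(\xi)=\tilde s+(\gamma,\gamma'),\qquad\text{and so}\qquad z=\tilde s_\R+\gamma .
\end{equation}
As long as $\tilde s$ stays in a compact set, $\gamma$ stays in a finite set. The overlap therefore partitions $Y_s$ into finitely many \emph{cells}, labelled by $(a,b,\gamma)$.

On the cell $O$ with overlap $o$, the position $u(\xi)$ lies in $I_o=[0,\ell_a)\cap[-z,\ell_b-z)$. Let $\Leb_o$ be the image of the normalized Lebesgue measure of $I_o$ under $v\mapsto((a,v),(b,v+z))$. For $W\in\cK_s$, let $\nu_W$ be the image of the complex measure $\psi_Wm_s$ under $\kappa\times\kappa$.

\begin{lemma}\label{lem:cells}
For $W\in\cK_s$ we have, summing over the cells of positive measure,
\[
\nu_W=\sum_O\Big(\int_O\psi_W\,dm_s\Big)\Leb_o,\qquad
N(W)=\sum_O\frac1{m_s(O)}\Big|\int_O\psi_W\,dm_s\Big|^2 .
\]
\end{lemma}

\begin{proof}
If the intervals $H$ and $H+t$ lie in $I_o$, then $\phi_t\times\phi_t$ maps $O\cap\{u(\xi)\in H\}$ onto $O\cap\{u(\xi)\in H+t\}$. As $\psi_Wm_s$ is invariant, the image of its restriction to $O$ under $u(\xi)$ is a multiple of the Lebesgue measure on $I_o$. This is the first formula. Comparing it with the same formula for the constant kernel $1$, we see that $\mathbb E(\psi_W\mid\kappa\times\kappa)$ equals, on each cell, the average of $\psi_W$ over that cell. This gives the second.
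\end{proof}

Every sequence $W_i\in\cK_{s_i}$ with $\|W_i\|\leq1$ has a subsequence to which the next lemma applies.

\begin{lemma}\label{lem:continuity}
Let $W_i\in\cK_{s_i}$ with $\|W_i\|\leq1$. Suppose that $s_i\to s$ and $W_i\to W$ weakly.
\begin{enumerate}
\item $W\in\cK_s$, and $N(\Phi^kW_i)\to N(\Phi^kW)$ for every $k\in\Z$.
\item If every $W_i$ is local, then $W$ is local and $W_i\to W$ strongly.
\item If $s_i=s+[0,y_i]$ with $y_i\to0$ in $K_-$, then $\nu_{W_i}\to\nu_W$ in total variation. Moreover, $\Phi^{k_i}W_i-\Phi^{k_i}W\to0$ weakly for every sequence of integers $k_i\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We regard all kernels as functions on $\Omega\times\{1,\ldots,r\}$. They are bounded by $1$ and converge weakly, since $\psi_{W_i}(\cdot,j)=W_if_j$. Translations act strongly continuously on $L^2(\Sigma)$, so $W$ has degree $s$ and $\psi_{W_i}\to\psi_W$ weakly. Clearly $W$ commutes with the flow.

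Choose lifts $\tilde s_i\to\tilde s$. Translation is continuous in measure, so the letter $b$ and the point $\tilde\pi(\eta)$, as functions of $(\xi,j)$, converge in measure when $s_i\to s$. By \eqref{eq:offset} and the discreteness of the lattice, the labels $(a,b,\gamma)$ for $s_i$ and for $s$ agree outside a set whose measure tends to $0$. Hence, if $O_i$ and $O$ are the cells with a given label,
\begin{equation}\label{eq:cellconv}
m_{s_i}(O_i)\to m_s(O),\qquad\int_{O_i}\psi_{W_i}\,dm_{s_i}\to\int_O\psi_W\,dm_s .
\end{equation}
The contribution of $O_i$ to $N(W_i)$ is at most $m_{s_i}(O_i)$, so it tends to $0$ if $m_s(O)=0$. Lemma~\ref{lem:cells} now gives $N(W_i)\to N(W)$. The same argument applies to $\Phi^kW_i$.

(2) By (1), $N(\Phi^kW)=\lim_i\|W_i\|_2^2$ for all $k$. So $W$ is local and $\|W_i\|_2\to\|W\|_2$. The kernels therefore converge in $L^2$. As they are uniformly bounded, $W_i\to W$ strongly.

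(3) The lifts can be chosen with the same real coordinate. Cells with the same label then have the same overlap, and the first assertion follows from \eqref{eq:cellconv} and Lemma~\ref{lem:cells}. It applies equally to $\Phi^{-l}W_i$, for any fixed $l\geq0$.

Let $f,g$ be functions of $\kappa\circ\omega^{-l}$ bounded by $1$. For $k\geq0$, the functions $J^{k+l}f$ and $J^{k+l}g$ depend only on $\kappa$, and
\[
\langle(\Phi^kW)f,g\rangle=\langle(\Phi^{-l}W)J^{k+l}f,J^{k+l}g\rangle .
\]
The right-hand side is the integral of a function bounded by $1$ against $\nu_{\Phi^{-l}W}$. The same holds for $W_i$, with the same function. Therefore
\[
|\langle(\Phi^kW_i-\Phi^kW)f,g\rangle|\leq\|\nu_{\Phi^{-l}W_i}-\nu_{\Phi^{-l}W}\|
\]
for all $k\geq0$. Such functions, for all $l$, span a dense subspace of $L^2(\Omega)$.
\end{proof}

\subsection{Degrees of local operators}

\begin{lemma}\label{lem:product}
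The product of two local operators is local.
\end{lemma}

\begin{proof}
Let $V,W$ be local, of norm at most $1$. By Lemma~\ref{lem:continuity}(2), there are $k_i\to\infty$ such that $\Phi^{k_i}V$ and $\Phi^{k_i}W$ converge strongly and their degrees converge. Then $\Phi^{k_i}(VW)$ converges strongly to some $Z$, and $\|Z\|_2=\|VW\|_2$ by \eqref{eq:HS}. For every $l$, Lemma~\ref{lem:continuity}(1) and \eqref{eq:monotone} give
\[
\inf_{k\in\Z}N(\Phi^k(VW))=\lim_iN(\Phi^{k_i-l}(VW))=N(\Phi^{-l}Z).
\]
Letting $l\to\infty$, we find that the infimum is $\|VW\|_2^2$, which is also the supremum.
\end{proof}

Let $\cL_s$ be the space of local operators $W\in\cK_s$ with $W=WP$.

\begin{proposition}\label{prop:finite}
The set $E=\{s\in\Sigma:\cL_s\neq\{0\}\}$ is finite, and there is an integer $D\geq1$ such that $Ds=0$ for all $s\in E$.
\end{proposition}

\begin{proof}
We may assume $P\neq0$. We have $\cL_s\cL_{s'}\subseteq\cL_{s+s'}$, $\cL_s^*=\cL_{-s}$ and $\Phi\cL_s=\cL_{\lambda s}$. In particular $\cL_0$ is a finite-dimensional $C^*$-algebra, whose unit is $P$ by Lemma~\ref{lem:torsion}. Write $P=e_1+\cdots+e_n$ as a sum of minimal projections of $\cL_0$. For any minimal projections $e,e'$ put
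\[
E(e,e')=\{s:e\cL_se'\neq\{0\}\},\qquad G_e=E(e,e).
\]
Then $E$ is the union of the sets $E(e_i,e_j)$.

If $0\neq W\in e\cL_se'$, then $W^*W\in e'\cL_0e'=\C e'$ and likewise $WW^*\in\C e$. So $W$ can be normalized to satisfy $W^*W=e'$ and $WW^*=e$. It follows that
\[
E(e,e')+E(e',e'')\subseteq E(e,e''),\qquad E(e',e)=-E(e,e').
\]
Thus $G_e$ is a group. If $E(e,e')$ is nonempty, it is a coset of $G_e$, and $G_e=G_{e'}$. The group $G_e$ is closed, because by Lemma~\ref{lem:continuity}(2) a limit of normalized local operators is local and nonzero.

Every minimal projection $e$ satisfies $ee_i\neq0$ for some $i$, and then $G_e=G_{e_i}$. So there are finitely many groups $G_e$. Since $\lambda G_e=G_{\Phi e}$, multiplication by $\lambda$ permutes them. By Lemma~\ref{lem:subgroup}, each of them is finite or equal to $\Sigma$.

Suppose that $G_e=\Sigma$. For each $t\in\R$, choose a normalized $V_t\in e\cL_{\iota(t)}e$. Then
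\[
U_te=eU_t=V_t\,(V_t^*U_t).
\]
Every sequence of operators $V_t$ has a strongly convergent subsequence, by Lemma~\ref{lem:continuity}(2). The operators $V_t^*U_t$ lie in the unit ball of the finite-dimensional space $\cK_0$. Hence every $f$ in the range of $e$ has a relatively compact orbit $\{U_tf\}$, and so belongs to the closed span of the eigenfunctions. This contradicts $0\neq e\leq P$.

Therefore $E$ is finite. As $\lambda E=E$, its points are periodic, hence torsion.
\end{proof}

\section{Weak limits of the tiling flow}\label{sec:limits}

Let $\cW$ be the set of weak limit points of $U_t$ as $t\to+\infty$. It is weakly compact. By Lemma~\ref{lem:continuity}, each $W\in\cW$ belongs to some $\cK_s$, and the associated joining is $\psi_Wm_s$. We first compute some particular limits.

\begin{lemma}\label{lem:elementary}
For every $\tau\in K$ there is $p\geq1$ such that $\lambda^p\tau-\tau\in\Gamma$ and the weak limit $W_\tau=\lim_kU_{\tau\lambda^{pk}}$ exists. The operator $W_\tau$ has degree $[\tau,\tau']$, and its kernel takes values in $K$.
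\end{lemma}

\begin{proof}
Let $v_k$ be the law under $m$ of the overlap of $(\xi,\phi_{\tau\lambda^k}\xi)$. The numbers $\tau\lambda^k$, $k\geq0$, are congruent modulo $\Gamma$ to elements $\bar\tau_k$ of a finite subset of $K$. So $\iota(\tau\lambda^k)$ has the lift $(\bar\tau_k,\bar\tau_k'-(\tau\lambda^k)')$, which stays in a compact set. By \eqref{eq:offset}, the union of the supports of the $v_k$ is a finite set of overlaps, all with offsets in $K$.

By Lemma~\ref{lem:cells}, given that the overlap is $o$, the position $u(\xi)$ is uniform in $I_o$. The overlap of the inflated pair is determined by $o$ and $u(\xi)$, and it is a step function of $u(\xi)$ with breakpoints in $K$. Hence $v_{k+1}=v_kM$, where $M$ is a stochastic matrix with entries in $K$ that does not depend on $k$. The entries of $v_0$ lie in $K$ too. Indeed, each is the measure of a finite disjoint union of products of a cylinder with an interval whose endpoints are in $K$.

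Choose $p$ such that $\lambda^p$ fixes $s=[\tau,\tau']$ and $M^{pk}$ converges. The limit is the projection onto the kernel of $M^p-I$ along its image, so it has entries in $K$. Thus $v_{pk}\to v$, where $v$ has entries in $K$.

Let $W$ be a weak limit point of $U_{\tau\lambda^{pk}}$. Since $\iota(\tau\lambda^{pk})=s-[0,(\tau\lambda^{pk})']$, Lemma~\ref{lem:continuity} shows that $W\in\cK_s$ and that the overlap has law $v$ under $\psi_Wm_s$. By Lemma~\ref{lem:torsion}, every invariant kernel on $Y_s$ equals its conditional expectation given $\kappa\times\kappa$, so it is constant on cells. In particular each component $Y$ of $Y_s$ is a union of cells. The value of $\psi_W$ on $Y$ is therefore a sum of entries of $v$ divided by the integer $m_s(Y)$. This value lies in $K$ and does not depend on the limit point.
\end{proof}

Any multiple of $p$ serves equally well and gives the same $W_\tau$. We have $\Phi^pW_\tau=W_\tau$, and the same $p$ serves for every $\tau\lambda^j$.

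\begin{lemma}\label{lem:scales}
Let $\tau_1,\ldots,\tau_l\in K$, and let $p$ serve for all of them in Lemma~\ref{lem:elementary}. Let $k_{1,i},\ldots,k_{l,i}$ be multiples of $p$ such that $k_{1,i}\to\infty$ and $k_{j+1,i}-k_{j,i}\to\infty$. If $t_i=\sum_j\tau_j\lambda^{k_{j,i}}$, then $U_{t_i}\to W_{\tau_1}\cdots W_{\tau_l}$ weakly.
\end{lemma}

\begin{proof}
We argue by induction on $l$, the case $l=1$ being Lemma~\ref{lem:elementary}. Put $Z=W_{\tau_2}\cdots W_{\tau_l}$. By the induction hypothesis, $V_i=\Phi^{-k_{1,i}}U_{t_i}$ converges weakly to $V=U_{\tau_1}Z$. The degrees of $V_i$ and $V$ differ by $[0,y_i]$, where
\[
y_i=-\sum_{j\geq2}(\tau_j\lambda^{k_{j,i}-k_{1,i}})'\to0 .
\]
Lemma~\ref{lem:continuity}(3) gives $U_{t_i}-\Phi^{k_{1,i}}V\to0$. Finally, $\Phi^{k_{1,i}}V=U_{\tau_1\lambda^{k_{1,i}}}Z\to W_{\tau_1}Z$.
\end{proof}

\begin{theorem}\label{thm:limits}
Let $W\in\cW$. Either $WP=0$, or
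\[
W=U_{\tau_0}W_{\tau_1}\cdots W_{\tau_l}
\]
for some $l\geq1$, $\tau_0\in\R$ and $\tau_1,\ldots,\tau_l\in K$ with $\tau_l>0$.
\end{theorem}

\begin{proof}
Suppose that $WP\neq0$, and take $t_i\to+\infty$ such that $U_{t_i}\to W$ and $\iota(t_i)$ converges. Let $D$ be given by Proposition~\ref{prop:finite}. Choose a relatively compact open neighborhood $B$ of $0$ in $\R\times K_-$ such that $\lambda B-B$ contains no nonzero lattice point. We call $k\geq0$ \emph{exceptional} for $i$ if $\iota(Dt_i\lambda^{-k})$ has no lift in $B$.

\medskip\noindent\underline{Claim:} the number of exceptional integers is bounded in $i$.

Put $a_i(k)=N(\Phi^{-k}(U_{t_i}P))$ for $k\in\Z$. By \eqref{eq:monotone}, this is nondecreasing in $k$ and bounded by $\|U_{t_i}P\|_2^2=\|P\|_2^2$. Choose $k_0\geq0$ and $\varepsilon>0$ with $N(\Phi^{-k_0}(WP))>\varepsilon$. By Lemma~\ref{lem:continuity}(1), for large $i$ we have $a_i(k)\geq\varepsilon$ for all $k\geq k_0$.

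If the claim fails, then along a subsequence there are $L_i\to\infty$ exceptional integers larger than $k_0$, at mutual distances at least $2L_i$. One of them, say $k_i$, satisfies
\[
a_i(k_i+L_i)-a_i(k_i-L_i)\leq\|P\|_2^2/L_i .
\]
Along a further subsequence, $\iota(t_i\lambda^{-k_i})\to s$ and $\Phi^{-k_i}(U_{t_i}P)\to V\in\cK_s$. The number $N(\Phi^{-j}V)=\lim_ia_i(k_i+j)$ is independent of $j$ and at least $\varepsilon$. Since $V=VP$, we get $0\neq V\in\cL_s$, and so $Ds=0$. But then $k_i$ is not exceptional for large $i$. This proves the claim.

\medskip
Fix $i$, and choose lifts $z_k$ of $\iota(Dt_i\lambda^{-k})$, for $k\geq0$, in a compact set independent of $i$. We take $z_k\in B$ when $k$ is not exceptional, and $z_k=(Dt_i\lambda^{-k},0)$ when $k$ is large. Then $\lambda z_{k+1}-z_k=(\gamma_k,\gamma_k')$, where $\gamma_k$ belongs to a finite subset of $\Gamma$ independent of $i$. Moreover $\gamma_k=0$ unless $k$ or $k+1$ is exceptional. Telescoping the real coordinates gives
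\[
Dt_i=(z_0)_\R+\sum_{k\geq0}\gamma_k\lambda^k ,
\]
with a bounded number of nonzero terms.

We pass to a subsequence along which $(z_0)_\R$ converges and the ordered list of nonzero $\gamma_k$ is constant. We also arrange that the first exponent, and each gap between consecutive exponents, either is constant or tends to infinity. Grouping the terms at constant distance and discarding the groups with sum zero, we obtain
\[
t_i=\tau_0+o(1)+\sum_{j=1}^l\tau_j\lambda^{k_{j,i}},
\]
where $\tau_0\in\R$, $\tau_1,\ldots,\tau_l\in K\setminus\{0\}$, $k_{1,i}\to\infty$ and $k_{j+1,i}-k_{j,i}\to\infty$. Since $t_i\to+\infty$, we have $l\geq1$ and $\tau_l>0$. Let $p$ serve for $\tau_1,\ldots,\tau_l$. Along a last subsequence each $k_{j,i}$ is constant modulo $p$, and we absorb its residue into $\tau_j$. Lemma~\ref{lem:scales} and the strong continuity of the flow finish the proof.
\end{proof}

\section{Partial rigidity rate and Pisot lengths}\label{sec:rate}

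We now prove Theorem~\ref{thm:A}. If $W\in\cW$ and $\diag(W)>0$, then $W\in\cK_0$, since $Y_s$ does not meet $\Delta$ for $s\neq0$. The diagonal is a component of $Y_0$ of measure $1$. So $\diag(W)$ is the value of $\psi_W$ on $\Delta$, and this defines a linear form $\diag$ on the finite-dimensional space $\cK_0$.

It follows that $\diag$ attains its maximum on $\cW$. The infimum in (T1) is attained too: either some limit point has $\diag(W)=0$, or the limit points form a compact subset of $\cK_0$. With (T1) and (T2) we obtain
\begin{equation}\label{eq:max}
\delta_\sigma=\max_{W\in\cW}\diag(W),\qquad\delta_\mu(\mathbf n)\in\{\diag(W):W\in\cW\}\quad\text{for all }\mathbf n .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\emph{Part} i). The sum in the statement is $C(t)=m\{\xi:\kappa(\phi_t\xi)=\kappa(\xi)\}$. Fix $t>0$. For $k\geq l$, the points $\xi$ and $\phi_{t\lambda^k}\xi$ have the same image under $\kappa\circ\omega^{-l}$ on a set of measure at least $C(t)$. We apply \eqref{eq:diag} with partitions $\cQ_l$ that depend only on $\kappa\circ\omega^{-l}$, and get
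\begin{equation}\label{eq:lower}
\diag(W)\geq C(t)\quad\text{for every limit point $W$ of }(U_{t\lambda^k})_{k\geq0}.
\end{equation}
So $\delta_\sigma\geq\sup_{t>0}C(t)>0$.

Conversely, let $U_{t_i}\to W$ with $t_i\to+\infty$ and $\diag(W)=\delta_\sigma$. Then $\iota(t_i)\to0$, so $\iota(t_i)=[\varepsilon_i,y_i]$ with $(\varepsilon_i,y_i)\to0$. Lemma~\ref{lem:continuity}(3) applies to $U_{t_i-\varepsilon_i}\to W$. It shows that $C(t_i-\varepsilon_i)$ converges to the mass of $\{\kappa(\xi)=\kappa(\eta)\}$ under $\psi_Wm_0$, which is at least $\diag(W)$.

\emph{Part} ii). By \eqref{eq:max}, it suffices to show that $\diag(W)\in K$ for every $W\in\cW$ with $\diag(W)>0$. If $WP=0$, then $W=\Pi$ by Lemma~\ref{lem:diag}(2), and $\diag(W)=1/c$. Otherwise, write $W$ as in Theorem~\ref{thm:limits}. The degree of $W$ is $0$ and the degrees of the $W_{\tau_j}$ are torsion, so $\iota(\tau_0)$ is torsion. As $\iota$ is injective, $\tau_0=0$ and
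\begin{equation}\label{eq:Wproduct}
W=W_{\tau_1}\cdots W_{\tau_l}.
\end{equation}
Kernels multiply as $r\times r$ matrices. By Lemma~\ref{lem:elementary}, $\psi_W$ takes values in $K$, and $\diag(W)$ is one of these values.

\emph{Part} iv). Let $W=\lim_iU_{t_i}\in\cW$. The operators $WU_{-t_i}$ belong to $\cW$ and converge weakly to $WW^*$, so $WW^*\in\cW$. Since $W$ multiplies each eigenfunction by a scalar of modulus one, $WW^*=\Pi+(WP)(WP)^*$. Hence
\[
\delta_\sigma\geq\diag(WW^*)=\frac1c+\|WP\|_2^2 .
\]
Thus $\delta_\sigma\geq1/c$, and equality implies $WP=0$ for all $W\in\cW$. Conversely, if $WP=0$ for all $W\in\cW$, we saw above that $\diag(W)\in\{0,1/c\}$. This condition says that $U_tP\to0$ weakly. By strong continuity it suffices to test it at integer times, where it is the condition in the statement.

If the spectrum is discrete, then $c=1$ and $\delta_\sigma=1$. Conversely, suppose that $\delta_\sigma=1$, so that $U_{t_i}\to I$ for some $t_i\to+\infty$. Let $a_i(k)=N(\Phi^{-k}(U_{t_i}P))$. Since $P$ is local, $a_i(0)\to\|P\|_2^2$. By monotonicity, $a_i(k)\to\|P\|_2^2$ uniformly in $k\geq0$. Along a subsequence, choose $k_i\to\infty$ such that $t_i\lambda^{-k_i}\to\tau\in[1,\lambda]$. For every $j\in\Z$,
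\[
N(\Phi^{-j}(U_\tau P))=\lim_ia_i(k_i+j)=\|P\|_2^2 .
\]
So $U_\tau P\in\cL_{\iota(\tau)}$. As $\iota(D\tau)\neq0$, Proposition~\ref{prop:finite} gives $P=0$.

\emph{Part} iii). If $\delta_\sigma>1/c$, an operator $W$ attaining the maximum in \eqref{eq:max} has the form \eqref{eq:Wproduct}. Put $F(X)=\sum_{j=1}^l\tau_jX^{pj}$, with $p$ as in Lemma~\ref{lem:scales}. Then $F(\lambda^k)\to+\infty$ and $U_{F(\lambda^k)}\to W$. If $\delta_\sigma=1/c$, put $F(X)=tX$, where $t>0$ and $C(t)>0$, so that $t\in K$. By iv), \eqref{eq:lower} and Lemma~\ref{lem:diag}(2), we have $U_{F(\lambda^k)}\to\Pi$. In both cases we conclude by (T2) and (T1).
\end{proof}

\section{Realizing partial rigidity rates}\label{sec:realize}

In this section we prove Theorems~\ref{thm:B} and~\ref{thm:C}. We use the substitutions of Thue--Morse type from \cite[Section 7.2]{DMR}, with a defining word chosen at random. Random choices of this kind go back to Ornstein \cite{Orn}.

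\subsection{Words with prescribed correlations}

Fix $d\geq2$ and $\delta\in(1/d,1)$. Let $G=\Z/d\Z$ and $\theta=(d\delta-1)/(d-1)\in(0,1)$. For $n\geq1$, define a symmetric probability measure on $G$ by
\[
\beta_n(g)=\theta^n\one_{g=0}+(1-\theta^n)/d .
\]
Then $\beta_n*\beta_{n'}=\beta_{n+n'}$. The maximum of $\beta_n$ is attained only at $0$, it decreases strictly with $n$, and $\beta_1(0)=\delta$.

A word $w=w_0\ldots w_{q-1}\in G^q$ is \emph{$\varepsilon$-regular} if each letter has frequency within $\varepsilon$ of $1/d$ in $w$, and
\[
\big|\#\{j\in H:w_{j+n}-w_j=g\}-\beta_n(g)|H|\big|\leq\varepsilon q
\]
for all $g\in G$, all $1\leq n<q$ and all intervals of integers $H\subseteq[0,q-n)$.

\begin{lemma}\label{lem:words}
For every $\varepsilon>0$, there are $\varepsilon$-regular words of every sufficiently large length.
\end{lemma}

\begin{proof}
Independently, give each $j\in\Z$ a uniform label in $G$ and mark it with probability $1-\theta$. Let $\tilde w_j$ be the label of the last marked integer $j'\leq j$. Then $\tilde w_j$ is uniform and $\tilde w_{j+n}-\tilde w_j$ has law $\beta_n$. Choose $L$ with $4\theta^L\leq\varepsilon$. Put $w_j=\tilde w_j$ if $j'>j-L$, and $w_j=0$ otherwise.

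Each count in the definition has expectation within $\varepsilon q/2$ of its target. It depends on the data at no more than $q+L$ integers, and changing the data at one integer changes it by at most $2L$. By the bounded differences inequality \cite{McD}, it deviates from its expectation by more than $\varepsilon q/2$ with probability at most $2\exp(-\varepsilon^2q^2/(8L^2(q+L)))$. There are $O(q^3)$ counts, so a union bound concludes.
\end{proof}

\subsection{Every rational number is the rate of a substitution}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Periodic substitutions have rate $1$, and so does any substitution with discrete spectrum, such as $0\mapsto01$, $1\mapsto00$. By Theorem~\ref{thm:A}, the rate of an aperiodic constant length substitution on $d$ letters is rational and at least $1/c\geq1/d$. It remains to realize a rational number $\delta=a/b\in(1/d,1)$. The implied constants below depend only on $\delta$ and $d$.

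Take an $\varepsilon$-regular word of length $q_0\geq1/\varepsilon$. Among its increments $w_{j+1}-w_j$, let $z$ be the number that are zero and $z'$ the number that are nonzero. Let $q-1$ be the least multiple of $2b$ such that
\[
\delta(q-1)\geq z\qquad\text{and}\qquad(1-\delta)(q-1)\geq z'+2 .
\]
Then $q-q_0=O(\varepsilon q_0)$. We append letters to obtain a word $w$ of length $q$ with exactly $\delta(q-1)$ zero increments and with $w_{q-1}=w_0$. For $d\geq3$ this is possible because, for each $n\geq2$, every element of $G$ is a sum of $n$ nonzero elements. For $d=2$ the equality $w_{q-1}=w_0$ is automatic, as $(1-\delta)(q-1)$ is even.

The word $w$ is $O(\varepsilon)$-regular. For small $\varepsilon$ it contains every letter, so the substitution
\[
\sigma(g)=(g+w_0)(g+w_1)\ldots(g+w_{q-1})
\]
is primitive. Let $\alpha_n$ be the law of $x_n-x_0$ under its invariant measure $\mu$. By unique ergodicity, $\mu$ is the law of $S^j\sigma(x)$, where $j$ is uniform in $[0,q)$ and $x$ is independent with law $\mu$. So for $k\geq0$ and $0\leq n<q$,
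\begin{equation}\label{eq:recursion}
\alpha_{qk+n}(g)=\frac1q\sum_{j=0}^{q-n-1}\alpha_k(g+w_j-w_{j+n})+\frac1q\sum_{j=0}^{n-1}\alpha_{k+1}(g+w_{j+q-n}-w_j).
\end{equation}
We claim that, for small $\varepsilon$, we have $\max_g\alpha_n(g)\leq\delta$ for all $n\geq1$.

Take $k=0$ and $n=1$ in \eqref{eq:recursion}. Since $w_{q-1}=w_0$, we find that $\alpha_1$ is the empirical law of the $q-1$ increments of $w$. Hence $\alpha_1(0)=\delta$ exactly. Also $\alpha_1=\beta_1+O(\varepsilon)$, so $\alpha_1(g)<\delta$ for $g\neq0$. For $2\leq n<q$, regularity and \eqref{eq:recursion} give
\[
\alpha_n=\Big(1-\frac nq\Big)\beta_n+\frac nq\,\beta_{q-n}*\beta_1+O(\varepsilon).
\]
Thus $\max_g\alpha_n(g)\leq\beta_2(0)+O(\varepsilon)<\delta$. For the remaining indices we use convexity, as in \cite[Proposition 7.11]{DMR} and \cite{Rad26}. If $k\geq1$, then \eqref{eq:recursion} writes $\alpha_{qk+n}$ as an average of translates of laws with smaller positive index, and the claim follows by induction.

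Therefore $\sup_{n\geq1}\mu\{x_0=x_n\}=\alpha_1(0)=\delta<1$. In particular $\sigma$ is aperiodic, and $\delta_\sigma=\delta$ by \eqref{eq:DMR}.
\end{proof}

\subsection{Weakly mixing and Toeplitz subshifts}

We now let the word vary with the level. To obtain weak mixing we insert one spacer at each stage, following Chacon \cite{Cha}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Take $d>1/\delta$ and $\varepsilon_k=2^{-k-1}/d$. For $k\geq0$, choose an $\varepsilon_k$-regular word $w^k$ whose length $q_k$ is a multiple of $4$, with $q_k\to\infty$. Fix $s\in\{0,1\}$.

We define a transformation $T$ by cutting and stacking. At stage $k$ there are $d$ towers, indexed by $G$, of the same width and of height $h_k$. At stage $0$ they are single levels $A_g$, and we put $A=\bigcup_gA_g$. We cut each tower of stage $k$ into $q_k$ equal columns. Tower $g$ of stage $k+1$ is obtained by stacking, for $j=0,\ldots,q_k-1$, column $j$ of tower $g+w^k_j$, with $s$ spacer levels just below column $q_k/2$. Thus $h_{k+1}=q_kh_k+s$, and the total measure is finite. Let $\mu$ be the normalized measure.

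Adding $g$ to the index of the towers defines an action $(R_g)$ of $G$ that commutes with $T$. The quotient is a rank one transformation $T_0$, which is therefore ergodic.

\medskip\noindent\underline{Lower bound.} Except for at most two values of $j$, the map $T^{h_k}$ sends column $j$ of tower $g$ onto column $j+1$ of tower $g+w^k_{j+1}-w^k_j$, preserving the height. By regularity, testing on indicators of levels, we obtain the weak convergence
\begin{equation}\label{eq:weak}
f\circ T^{h_k}\to\sum_g\beta_1(g)\,f\circ R_g=\theta f+(1-\theta)Qf\qquad(f\in L^2(\mu)),
\end{equation}
where $Q$ is the projection onto the $G$-invariant functions. As $\beta_1(0)=\delta$, this gives $\delta_\mu\geq\delta$.

\medskip\noindent\underline{Upper bound.} For $x\in A$, let $j_i$ be the column containing $x$ at stage $i$. Under $\mu(\cdot\mid A)$ these digits are independent and uniform. The height of $x$ in its tower of stage $k$ determines, and is determined by, $(j_i)_{i<k}$.

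Fix $n\geq1$. For $x\in A\cap T^{-n}A$, let $j_i'$ be the digits of $T^nx$. Almost surely there is a largest $k$ with $j_k\neq j_k'$. Then $l=j_k'-j_k\geq1$ and $n<h_{k+1}$. The points $x$ and $T^nx$ lie in the same $A_g$ if and only if
\begin{equation}\label{eq:same}
\sum_{i\leq k}\big(w^i_{j_i'}-w^i_{j_i}\big)=0 .
\end{equation}
We partition $A\cap T^{-n}A$ into classes according to $k$, $l$ and the heights $z,z'\in[0,h_k)$ of $x$ and $T^nx$ at stage $k$. We have $z+n=z'+lh_k+e$, where $e\in\{0,s\}$ is the number of spacers added between columns $j_k$ and $j_k'$. So there are at most two classes for each $k$ and $z$.

A class consists of the points of $A$ with prescribed digits $(j_i)_{i<k}$ and with $j_k$ in a set $H\subseteq[0,q_k-l)$. The set $H$ is determined by $l$ and $e$, and is a union of at most two intervals. On the class, \eqref{eq:same} prescribes $w^k_{j_k+l}-w^k_{j_k}$. So it holds for at most $\delta|H|+2\varepsilon_kq_k$ values of $j_k$. Summing over the classes,
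\begin{equation}\label{eq:upper}
\sum_g\mu(A_g\cap T^{-n}A_g)\leq\Big(\delta+4\sum_{k:\,h_{k+1}>n}\varepsilon_k\Big)\mu(A).
\end{equation}
Letting $n\to\infty$, we get $\delta_\mu\leq\delta$.

\medskip\noindent\underline{Eigenfunctions.} If $f\circ T=\alpha f$, the limit in \eqref{eq:weak} is a multiple of $f$ with the same norm. This forces $Qf=f$. So every eigenfunction comes from $T_0$, and in particular $T$ is ergodic.

Let $s=0$. Then $T_0$ is an odometer, and $T$ has finite rank, hence zero entropy. By Downarowicz and Lacroix \cite{DL}, an ergodic system of finite entropy with infinitely many rational eigenvalues is isomorphic to a uniquely ergodic Toeplitz subshift. This proves the second assertion.

Let $s=1$, and put $n_k=q_kh_k/4$. The map $T^{n_k}$ preserves the height at stage $k$ on the columns $j<q_k/4$, and $T^{n_k+1}$ preserves it on the columns $q_k/4\leq j<q_k/2$. The measures of both sets tend to $1/4$. An eigenfunction of $T_0$ has constant modulus and is approximated in $L^2$ by functions of the height at stage $k$. So its eigenvalue satisfies $\alpha^{n_k}\to1$ and $\alpha^{n_k+1}\to1$. Hence $\alpha=1$, and $T$ is weakly mixing.

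\medskip\noindent\underline{The subshift.} Still with $s=1$, we code the orbits by $g$ on $A_g$ and by $*$ outside $A$. The names of the towers are $v_0(g)=g$ and
\[
v_{k+1}(g)=v_k(g+w^k_0)\cdots v_k(g+w^k_{q_k/2-1})*v_k(g+w^k_{q_k/2})\cdots v_k(g+w^k_{q_k-1}).
\]
They generate an $\cS$-adic subshift of alphabet rank at most $2d$, whose letters of level $k$ stand for the words $v_k(g)$ and $v_k(g)*$. Each $v_{k+1}(g)$ contains all the words $v_k(g')$, in proportions that tend to $1/d$. So the subshift is minimal. For the same reason, the frequencies of a given word in the $d$ words $v_{k+1}(g)$ differ by $o(1)$, so the subshift is uniquely ergodic. As a factor of $T$, it is weakly mixing and its rate is at least $\delta$. The sets $A_g$ correspond to cylinders, so \eqref{eq:upper} shows that its rate is exactly $\delta$.
\end{proof}

\section{Open questions}\label{sec:questions}

\textbf{Algebraic rates.} By Theorem~\ref{thm:A}, the rate of a substitution with Pisot lengths is algebraic. Does every algebraic number in $(0,1]$ occur? Theorem~\ref{thm:B} treats only the rational ones.

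\textbf{General substitutions.} Does $\delta_\sigma$ belong to $\Q(\lambda)$ for every primitive substitution? Our proof needs a finite-to-one rotation factor, so it does not apply to weakly mixing substitutions.

\textbf{Effective computation.} The proof of Theorem~\ref{thm:limits} uses compactness and gives no bound on the polynomial $F$. Is there an algorithm that computes the rational number $\delta_\sigma$ from a constant length substitution $\sigma$?

\end{document}
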